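# Short proofs for multiple orthogonal polynomials with the cubic weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Assche, Filipuk and Zhang proved a Rodrigues formula and explicit nearest-neighbor recurrence relations for the multiple orthogonal polynomials with weight $e^{-x^3}$. We show that the recurrences, with all their coefficients, follow from the ordinary three-term recurrence and one commutation rule. We also give a short proof of their theorem on ratio asymptotics, with error $O(1/n)$. Finally, we prove that the polynomials exist and are unique, which the original proofs assume.

## 1. The theorems

Put $w(x)=e^{-x^3}$, $\zeta=e^{\pi i/3}$ and $\omega=\zeta^2$. Let $\Gamma_j=\omega^j[0,\infty)$ for $j=0,1,2$. Orient $\Gamma_0$ away from the origin and $\Gamma_1,\Gamma_2$ towards it, and set
$$
L_j(f)=\int_{\Gamma_0\cup\Gamma_j}f(x)w(x)\,dx,\qquad j=1,2 .
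$$
For $k,l\ge0$, let $P_{k,l}$ be the monic polynomial $f$ of degree $k+l$ satisfying
$$
L_1(x^rf)=0\quad(0\le r<k),\qquad L_2(x^rf)=0\quad(0\le r<l). \tag{1}
$$
It exists and is unique by Proposition 4 in Section 5, whose proof does not use the theorems below. Polynomials with a negative index are zero.

The two main results of [1], Theorems 1.2 and 1.3 there, are as follows.

**Theorem 1 (Rodrigues formula).** For $n,m\ge0$,
$$
wP_{n,n+m}=\frac{(-1)^n}{3^n}\,(wP_{0,m})^{(n)},\qquad
wP_{n+m,n}=\frac{(-1)^n}{3^n}\,(wP_{m,0})^{(n)} .
$$

**Theorem 2 (nearest-neighbor recurrences).** The equations
$$
a_0=0,\quad b_0=\frac{\Gamma(2/3)}{\Gamma(1/3)},\qquad
a_m+a_{m-1}=b_{m-1}^2,\quad 3a_m(b_m+b_{m-1})=m\quad(m\ge1) \tag{2}
$$
define real sequences $(a_m)$ and $(b_m)$. For all $k,l\ge0$,
$$
xP_{k,l}=P_{k+1,l}+c_{k,l}P_{k,l}+a_{k,l}P_{k-1,l}+b_{k,l}P_{k,l-1}, \tag{3}
$$
$$
xP_{k,l}=P_{k,l+1}+d_{k,l}P_{k,l}+a_{k,l}P_{k-1,l}+b_{k,l}P_{k,l-1}. \tag{4}
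$$
The coefficients are given by the following table, in which $n\ge0$ and $m\ge1$.

| $(k,l)$ | $c_{k,l}$ | $d_{k,l}$ | $a_{k,l}$ | $b_{k,l}$ |
|---|---|---|---|---|
| $(n,n)$ | $\zeta b_0$ | $\bar\zeta b_0$ | $-\dfrac{in}{3\sqrt3\,b_0}$ | $\dfrac{in}{3\sqrt3\,b_0}$ |
| $(n,n+m)$ | $-\bar\zeta b_{m-1}$ | $\bar\zeta b_m$ | $-\dfrac nm\zeta a_m$ | $\dfrac{n+m}m\zeta a_m$ |
| $(n+m,n)$ | $\zeta b_m$ | $-\zeta b_{m-1}$ | $\dfrac{n+m}m\bar\zeta a_m$ | $-\dfrac nm\bar\zeta a_m$ |

The remaining theorem of [1], Theorem 4.2, concerns the diagonal polynomials. We state it with an added error term. Let $\Sigma=\Gamma_0\cup\Gamma_1\cup\Gamma_2$ and $\Omega=\mathbb C\setminus\Sigma$.

**Theorem 3 (ratio asymptotics).** There is a unique holomorphic function $\Phi$ on $\Omega$ such that
$$
\Phi^3=\left(x\Phi-\tfrac13\right)^2 \tag{5}
$$
and $\Phi(x)\sim x^2$ as $x\to\infty$ along the bisector of each of the three sectors of $\Omega$. Uniformly on compact subsets of $\Omega$,
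$$
\frac{1}{n^{2/3}}\frac{P_{n,n}(n^{1/3}x)}{P_{n-1,n-1}(n^{1/3}x)}=\Phi(x)+O(1/n),
$$
$$
\frac{1}{n^{2/3}}\frac{P_{n,n}'(n^{1/3}x)}{P_{n,n}(n^{1/3}x)}=3x^2-3\Phi(x)+O(1/n).
$$
Explicitly, with the branches corresponding to this solution of (5),
$$
\frac1{\Phi(x)}=\omega\left(\frac{-3+\sqrt{9-4x^3}}2\right)^{2/3}
+\omega^{-1}\left(\frac{-3-\sqrt{9-4x^3}}2\right)^{2/3}+2x. \tag{6}
$$

## 2. Earlier proofs and what is new

**Theorems 1 and 2.** The only earlier proofs I know are those of [1]. The proof of Theorem 2 there takes the form of (3) and (4) from the general theory of multiple orthogonality. It finds $c_{k,l}$ and $d_{k,l}$ from the first subleading coefficient of $P_{k,l}$, and evaluates $b_{k,l}$ as a quotient of contour integrals.

The analogous quotient for $a_{k,l}$ is evaluated only on the diagonal. Elsewhere $a_{k,l}$ is recovered from $a_{k,l}+b_{k,l}$, using the second subleading coefficient and the string equations. Those equations are due to Magnus [2] and are rederived in [1] with ladder operators.

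The new step here is to commute multiplication by $x$ through a power of the raising operator. This produces the recurrences and all four coefficients at once, on and off the diagonal. It needs no general recurrence theorem, quotients of integrals, subleading coefficients or ladder compatibility conditions. The raising operator itself already appears in [1]. Reading string equations from an orthogonal expansion is a classical device, as in Freud [3].

**Theorem 3.** The proof in [1] uses interlacing of zeros, Theorem 2, and a chain of subsequential limits for diagonal and off-diagonal ratios.

The limit can also be deduced from a recent theorem of Loureiro and Van Assche [4, Theorem 1.1] on higher-order three-term recurrences. Their proof uses interlacing, a contraction estimate for neighboring ratios, and Vitali's theorem. Castillo and Yakubovich [5] give elementary proofs of that theorem, one by interlacing and moments and another from earlier continued-fraction identities.

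Those results are much more general than Theorem 3. For the present family, one differential equation suffices. Our proof needs no interlacing, continued fractions or comparison of neighboring ratios, and it gives the rate $O(1/n)$. Passing from a linear differential equation to an algebraic equation for a logarithmic derivative is a known method; see, for example, [6]. The location of the zeros on $\Sigma$ is classical [7] and is reproved below.

**Existence and uniqueness.** These are not automatic for a complex weight and are not proved in [1]. For $kl=0$ they are known from Huybrechs, Kuijlaars and Lejon [8, Theorem 1.2]. See also Clarkson, Loureiro and Van Assche [9], who prove positivity of the solution of (2). Section 5 gives a direct proof for all $(k,l)$.

No result of [1]–[9] is assumed in what follows.

## 3. Proof of Theorems 1 and 2

Define the operator
$$
Rf=-\frac{(wf)'}{3w}=x^2f-\frac13f' .
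$$
Integration by parts gives, for a polynomial $f$ and for $g$ a polynomial or an exponential $e^{tx}$,
$$
L_j(g\,Rf)=\tfrac13L_j(g'f). \tag{7}
$$
Also $xRf=R(xf)+\frac13f$, so by induction
$$
xR^nf=R^n(xf)+\frac n3R^{n-1}f, \tag{8}
$$
where the last term is absent for $n=0$.

The moments are $L_j(x^r)=\frac13\Gamma\!\left(\frac{r+1}3\right)(1-\omega^{j(r+1)})$. Hence $L_j(1)\neq0$ and
$$
L_1(x)/L_1(1)=\zeta b_0,\qquad L_2(x)/L_2(1)=\bar\zeta b_0 . \tag{9}
$$
The moments of $L_1$ and $L_2$ are complex conjugates. Therefore $P_{l,k}$ is obtained from $P_{k,l}$ by conjugating its coefficients.

### Proof of Theorem 1

The polynomial $RP_{k,l}$ is monic of degree $k+l+2$. By (7) with $g=x^r$, it satisfies (1) for the index $(k+1,l+1)$. Thus $RP_{k,l}=P_{k+1,l+1}$, and
$$
R^nP_{k,l}=P_{k+n,l+n}. \tag{10}
$$
Since $wR^nf=(-1/3)^n(wf)^{(n)}$, this proves the theorem. ∎

### Proof of Theorem 2

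**Step 1: two identities on the axis.** The polynomials $p_m=P_{0,m}$ are orthogonal for $L_2$. We have $L_2(p_m^2)\ne0$, since otherwise $p_{m+1}+p_m$ would contradict the uniqueness of $p_{m+1}$. They therefore satisfy the usual three-term recurrence
$$
xp_m=p_{m+1}+\beta_mp_m+\alpha_mp_{m-1},\qquad \alpha_0=0,\quad\beta_0=\bar\zeta b_0. \tag{11}
$$
Set $\beta_{-1}=-\zeta b_0$ and $\sigma_m=\beta_m+\beta_{m-1}$ for $m\geq 0$. Using (11) twice in $Rp_m=x^2p_m-\frac13p_m'$ gives
$$
Rp_m=p_{m+2}+\sigma_{m+1}p_{m+1}+(\alpha_{m+1}+\alpha_m+\beta_m^2)p_m+\left(\alpha_m\sigma_m-\frac m3\right)p_{m-1}+\cdots,
$$
where the omitted terms have degree at most $m-2$. But $Rp_m=P_{1,m+1}$ is $L_2$-orthogonal to $p_0,\dots,p_m$, so only the first two terms survive. Consequently, for $m\ge0$,
$$
\alpha_{m+1}+\alpha_m+\beta_m^2=0,\qquad 3\alpha_m\sigma_m=m, \tag{12}
$$
$$
P_{1,m}=p_{m+1}+\sigma_mp_m . \tag{13}
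$$
For $m=0$, equation (13) says $P_{1,0}=x-\zeta b_0$, which is (9).

Every $\sigma_m$ is nonzero, by (12) and $\sigma_0=-i\sqrt3\,b_0$. Since $\zeta^3=-1$, equations (12) also say that $a_m=\bar\zeta\alpha_m$ and $b_m=\zeta\beta_m$ solve (2). In particular $a_m\ne0$ for $m\geq1$, so (2) determines these numbers recursively, and they are real.

**Step 2: apply $R^n$.** Let $(k,l)=(n,n+m)$ with $n,m\ge0$. Apply $R^n$ to (11) and (13), and use (8) and (10):
$$
xP_{k,l}=P_{k,l+1}+\beta_mP_{k,l}+\alpha_mP_{k,l-1}+\frac n3P_{k-1,l-1}, \tag{14}
$$
$$
P_{k+1,l}-P_{k,l+1}=\sigma_mP_{k,l}. \tag{15}
$$
If $n=0$, the last term of (14) vanishes. If $n\ge1$, equation (15) with $n-1$ in place of $n$ gives
$$
P_{k-1,l-1}=\frac{P_{k,l-1}-P_{k-1,l}}{\sigma_m}.
$$
Substituting this in (14) gives (4). Eliminating $P_{k,l+1}$ by (15) then gives (3). The coefficients are
$$
c_{k,l}=-\beta_{m-1},\qquad d_{k,l}=\beta_m,\qquad
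a_{k,l}=-\frac n{3\sigma_m},\qquad b_{k,l}=\alpha_m+\frac n{3\sigma_m}.
$$
These are the first two rows of the table, because $\sigma_0=-i\sqrt3\,b_0$ and $1/(3\sigma_m)=\alpha_m/m$ for $m\ge1$.

Conjugation exchanges the two indices, and with them $c\leftrightarrow d$ and $a\leftrightarrow b$. This gives the third row. ∎

## 4. Proof of Theorem 3

Write $H_k=P_{k,k}$. Then $H_{k+1}=RH_k$ and $w^{(k)}=(-3)^kH_kw$.

**Step 1: the zeros lie on $\Sigma$.** We claim that $H_k=x^e\prod_j(x^3-u_j)$ for some integer $e\geq0$ and numbers $u_j>0$. This holds for $H_0=1$ and $H_1=x^2$. If it holds for some $k\ge1$, then, with $u=x^3$,
$$
H_{k+1}=x^2H_k\cdot\Bigl(1-\frac e{3u}-\sum_j\frac1{u-u_j}\Bigr).
$$
The bracket is positive for $u<0$ and has nonzero imaginary part for nonreal $u$. So $H_{k+1}$ vanishes only where $x^3\ge0$. The formula also shows that $H_{k+1}$ is a power of $x$ times a polynomial in $x^3$. This proves the claim.

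Now take either $k=n-1$ for all $n$, or $k=n$ for all $n$, and put
$$
\Phi_n(x)=\frac1{n^{2/3}}\frac{H_{k+1}(n^{1/3}x)}{H_k(n^{1/3}x)}
=x^2-\frac1{3n^{2/3}}\frac{H_k'(n^{1/3}x)}{H_k(n^{1/3}x)} .
$$
It suffices to prove $\Phi_n=\Phi+O(1/n)$, since the two choices of $k$ give the two asymptotic formulas. Summing over the $2k$ zeros $\xi$ of $H_k$, we get
$$
|\Phi_n(x)-x^2|=\frac1{3n}\Bigl|\sum_\xi\frac1{x-n^{-1/3}\xi}\Bigr|
\le\frac2{3\operatorname{dist}(x,\Sigma)} . \tag{16}
$$
By Cauchy's estimates, $\Phi_n$, $\Phi_n'$ and $\Phi_n''$ are bounded on compact subsets of $\Omega$, uniformly in $n$.

**Step 2: the cubic equation.** Differentiate $w'+3x^2w=0$ exactly $k+2$ times:
$$
w^{(k+3)}+3x^2w^{(k+2)}+6(k+2)xw^{(k+1)}+3(k+1)(k+2)w^{(k)}=0 .
$$
With $Y(x)=w^{(k)}(n^{1/3}x)$ and $\delta=-\frac1{3n}\frac d{dx}$, this becomes
$$
\delta^3Y-x^2\delta^2Y+\frac{2(k+2)}{3n}\,x\,\delta Y-\frac{(k+1)(k+2)}{9n^2}\,Y=0 .
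$$
We have $\delta Y=\Phi_nY$, and hence
$$
\delta^2Y=(\Phi_n^2+\delta\Phi_n)Y,\qquad
\delta^3Y=(\Phi_n^3+3\Phi_n\,\delta\Phi_n+\delta^2\Phi_n)Y .
$$
Divide by $Y$, which has no zeros in $\Omega$. By Step 1, locally uniformly on $\Omega$,
$$
\Phi_n^3-\left(x\Phi_n-\tfrac13\right)^2=O(1/n). \tag{17}
$$

**Step 3: convergence.** By (16) and Montel's theorem, every subsequence of $(\Phi_n)$ has a locally uniformly convergent subsequence. Any limit satisfies (5), by (17). It is asymptotic to $x^2$ along the bisectors, by (16).

In terms of $W=\Phi/x^2$, equation (5) reads $W^3=(W-\frac1{3x^3})^2$, whose roots tend to $0,0,1$ as $x\to\infty$. Two holomorphic solutions of (5) with the stated behavior therefore agree far out on each bisector, and hence on all of $\Omega$. Thus $\Phi$ exists, is unique, and is the locally uniform limit of $\Phi_n$.

The discriminant of (5) is $(4x^3-9)/27$, which does not vanish on $\Omega$. So the left side of (17) equals $\Phi_n-\Phi$ times a factor that is eventually bounded away from zero on each compact subset. Hence $\Phi_n-\Phi=O(1/n)$.

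**Step 4: the explicit formula.** As in [1], we use Cardano's substitution. By (5), $\Phi\ne0$ and $\Phi=(x-\frac1{3\Phi})^2$. Thus $z=(x-\frac1{3\Phi})^{-1}$ satisfies $z^2=1/\Phi$ and $z^3-3xz+3=0$.

Write $z=U+V$ with $UV=x$. Then $U^3+V^3=-3$, so $U^3$ and $V^3$ are $(-3\pm\sqrt{9-4x^3})/2$. The identity $1/\Phi=U^2+V^2+2x$ is (6), with $\omega U$ and $\omega^{-1}V$ as the cube roots. ∎

## 5. Existence and uniqueness

**Proposition 4.** For all $k,l\ge0$, exactly one monic polynomial of degree $k+l$ satisfies (1).

We use (7), (9), and classical facts about the Airy function [10, §§9.5, 9.7, 9.9],
$$
\operatorname{Ai}(s)=\frac1{2\pi i}\int_{\infty\bar\zeta}^{\infty\zeta}e^{y^3/3-sy}\,dy .
$$
It is entire of order $3/2$ and has infinitely many zeros $-\lambda_\nu$, all real and negative. Hadamard's factorization therefore gives
$$
\frac{\operatorname{Ai}'(s)}{\operatorname{Ai}(s)}=\text{const}+\sum_\nu\Bigl(\frac1{s+\lambda_\nu}-\frac1{\lambda_\nu}\Bigr), \tag{18}
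$$
uniformly near $s=0$. We reduce the proposition to the classical positivity argument for Padé approximation of such sums.

*Proof.* The conditions on $P_{k,l}$ form a square linear system. It is thus enough to show that a polynomial $f$ of degree less than $k+l$ satisfying (1) is zero. By conjugation, assume $m=l-k\ge0$.

Since $R^r1$ and $R^rx$ have degrees $2r$ and $2r+1$, we can write
$$
f=A(3R)\,1+B(3R)\,x
$$
with polynomials $A,B$ such that $2\deg A\le k+l-1$ and $2\deg B\le k+l-2$. Put $\phi_j(t)=L_j(e^{tx})$. By (7),
$$
L_j(e^{tx}f)=A(t)\phi_j(t)+B(t)\phi_j'(t).
$$
By (1), as $t\to0$ this is $O(t^k)$ for $j=1$ and $O(t^l)$ for $j=2$. The determinant $\phi_1\phi_2'-\phi_1'\phi_2$ is nonzero at $0$, by (9). Solving for $A$ and $B$ shows that $t^k$ divides both.

Let $\kappa=-3^{1/3}\zeta$. The substitution $y=-\kappa x$ shows that $\phi_2(\kappa s)$ is a nonzero constant times $\operatorname{Ai}(s)$. Hence the polynomials $F(s)=s^{-k}A(\kappa s)$ and $G(s)=\kappa^{-1}s^{-k}B(\kappa s)$ satisfy
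$$
F+G\,\frac{\operatorname{Ai}'}{\operatorname{Ai}}=O(s^m),\qquad
2\deg F\le m-1,\quad 2\deg G\le m-2 . \tag{19}
$$

Suppose $G\ne0$, so that $m\ge2$, and let $G^*(s)=\overline{G(\bar s)}$. Both $FG^*$ and $GG^*$ have degree at most $m-2$. For any polynomial $q$ of degree at most $m-2$, the coefficient of $s^{m-1}$ in $q(s)/(s+\lambda)$ is $(-1)^{m-1}q(-\lambda)\lambda^{-m}$.

Multiply (19) by $G^*$, insert (18), and take the coefficient of $s^{m-1}$. The result is
$$
\sum_\nu\frac{|G(-\lambda_\nu)|^2}{\lambda_\nu^{m}}=0 .
$$
So $G$ has infinitely many zeros, a contradiction. Thus $G=0$, and (19) forces $F=0$. Hence $f=0$. ∎
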